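# Shear decorrelation and the large-scale spectrum of a passive scalar

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectrum of a passive scalar carried by a uniform shear and by turbulence with Kolmogorov scaling is studied at the scales where the shear dominates. Dimensional arguments have predicted that particle pairs separate as $t^3$ and that the spectrum behaves as $k^{-4/3}$. Both predictions are shown to fail. In every homogeneous incompressible flow obeying the Kolmogorov bound on its spectral density, typical separations grow no faster than $t^{9/4}$ along the stream and $t^{5/4}$ across it, up to arbitrarily small corrections to the exponents. No assumption is made on time correlations or intermittency. A scalar power law whose amplitude is independent of the forcing scale must then have slope at least $13/9$ in the streamwise direction and $9/5$ in the cross-stream direction. These values are optimal: they are attained, with explicit amplitudes, by a three-dimensional flow with an isotropic Kolmogorov spectrum and a finite correlation time.

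## 1. Introduction

In the inertial-convective range, a scalar stirred by isotropic turbulence is expected to follow the law of Obukhov (1949) and Corrsin (1951),

$$E(k)\propto\chi_0\,\epsilon^{-1/3}k^{-5/3}.\tag{1.1}$$

Here $\chi_0$ is the injection rate of scalar variance and $\epsilon$ is the energy dissipation rate. A mean shear of rate $\sigma$ confines this law to scales below $r_c\sim\epsilon^{1/2}\sigma^{-3/2}$.

For larger scales, Celani, Cencini, Vergassola, Villermaux & Vincenzi (2005, hereafter C05) considered a linear shear along $x$ added to isotropic Kolmogorov turbulence. They predicted for the separation $\mathbf R$ of two particles, and for the scalar spectrum,

$$R_x\sim t^3,\qquad R_y\sim t^2,\qquad E(k)\propto k^{-4/3}.\tag{1.2}$$

Their argument treats the transverse velocity difference as coherent during the whole separation process. The aim of this paper is to prove that a homogeneous flow cannot be so coherent, and to find what replaces (1.2). The exponents $3$ and $2$ drop to at most $9/4$ and $5/4$. The corresponding streamwise and cross-stream spectra are

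$$E_x(k)\propto\chi_0\,\epsilon^{-2/9}\sigma^{-1/3}k^{-13/9},\qquad E_y(k)\propto\chi_0\,\epsilon^{-2/5}\sigma^{1/5}k^{-9/5}.\tag{1.3}$$

Earlier work is recalled in §2. In §3 the new exponents are established as bounds, valid for every homogeneous flow with Kolmogorov scaling. In §4 we solve a flow of this class for which (1.3) holds throughout the shear range. Conclusions are drawn in §5, and two appendices contain the technical estimates.

## 2. Scalar spectra in earlier work

Slopes measured in shear flows rise from about $1.3$ towards $5/3$ as the Reynolds number increases (Sreenivasan 1996). C05 proposed (1.2) to explain this. They tested their method numerically on the two-dimensional white-in-time model of Kraichnan (1968), whose velocity increments have variance $\propto r^\xi$. For that model they obtained the slope $(5-\xi)/3$. The law (1.2) itself was not tested.

The large-scale limit of their white-noise equation also describes a plasma stirred by a random electric field. Nastac et al. (2024), following Adkins & Schekochihin (2018), solved that problem in a two-dimensional phase space and found slopes $(5-\xi)/3$ and $3/(1+\xi)$. Formula (1.3) corresponds to $\xi=2/3$, whereas (1.2) would correspond to $\xi=1$. White-noise models take $\xi$ as an input, so they cannot decide between the two.

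Without shear, the Obukhov–Corrsin and Richardson laws have been proved for particular random flows (Rowan 2025; Fefferman & Mayboroda 2026). With shear, reduced cross-stream transport is familiar from approximate theories (Biglari, Diamond & Terry 1990; Kim & Diamond 2003). We know of no earlier rigorous bound on pair separation or scalar spectra that captures this reduction for arbitrary time dependence.

The proof in §3 borrows the mechanism of velocity averaging (Golse et al. 1988), in a real-space form related to that of Jabin & Vega (2004). Its self-consistent structure resembles the resonance broadening of Dupree (1966).

## 3. Shear limits on Lagrangian dynamics

In dimension $d=2$ or $3$, write $\mathbf r=(x,\mathbf r_\perp)$, with $\mathbf r_\perp=y$ or $(y,z)$, and let

$$\mathbf v=\sigma y\,\hat{\mathbf x}+\mathbf u(\mathbf r,t).$$

The random field $\mathbf u$ is called *admissible* if it satisfies three conditions.

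**(H1)** It is divergence-free and smooth in $\mathbf r$. In each realization it is locally Lipschitz and grows at most linearly in $\mathbf r$, uniformly on bounded time intervals.

**(H2)** For every $\mathbf a$, the field $\mathbf u(\mathbf r+\mathbf a+\sigma ta_y\hat{\mathbf x},t)$ has the same law as $\mathbf u(\mathbf r,t)$.

**(H3)** At each time,
$$\langle|\mathbf u(\mathbf r,t)-\mathbf u(\mathbf 0,t)|^2\rangle=2\int(1-\cos\mathbf k\cdot\mathbf r)\,\Phi(\mathbf k,t)\,d\mathbf k,\qquad0\le\Phi\le A|\mathbf k|^{-d-2/3}.$$

Condition (H1) only serves to define trajectories, and its constants enter no estimate. Condition (H2) is the form of homogeneity compatible with the mean flow. It makes the scalar correlation a function of the separation alone, as C05 assume. Condition (H3) holds for an isotropic Kolmogorov spectrum, with $A\propto\epsilon^{2/3}$ and any inner or outer cutoffs.

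We use $1/\sigma$ and $r_c=A^{3/4}\sigma^{-3/2}$ as units, and take a diffusivity $0\le\kappa\le1$. Tracers obey $d\mathbf X=\mathbf v\,dt+\sqrt{2\kappa}\,d\mathbf W$, with independent Brownian motions, and $\mathbf R=\mathbf X_2-\mathbf X_1$.

**Theorem 1.** *For each $\eta>0$ there is a constant $C_\eta$, the same for all admissible flows and all $\kappa\le1$, with the following property. Let $1\le T\le L^{4/9}$ and $0<\lambda\le1$. If $\mathbf R(0)=\mathbf r$ with $|\mathbf r|\le L$ and $T|r_y|\le L$, then*

$$\Pr\Big\{\max_{t\le T}\big(|R_x-r_x-tr_y|+T|\mathbf R_\perp-\mathbf r_\perp|\big)>\lambda L\Big\}\le\frac{C_\eta}{\lambda}\,T^{3/2}L^{-2/3+\eta}.\tag{3.1}$$

Taking $L$ slightly larger than $T^{9/4}$ shows that, for any fixed initial separation and any $\eta>0$,

$$|R_x(t)|\le t^{9/4+\eta},\qquad|\mathbf R_\perp(t)|\le t^{5/4+\eta}$$

with probability tending to one. The theorem also holds backward in time, with the shear reversed, since reversing both $t$ and $x$ preserves (H1)–(H3).

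The exponents can be anticipated by a heuristic argument, which the proof does not use. The mean flow carries fluid across an eddy of size $L$ in a time of order one, except in a thin layer that travels with the eddy. Transverse kicks therefore add as in a random walk, $R_y\sim L^{1/3}t^{1/2}$. Setting $L\sim R_x\sim tR_y$ gives $R_x\sim t^{9/4}$.

Now let the scalar obey

$$\partial_t\theta+\mathbf v\cdot\nabla\theta=\kappa\Delta\theta+f.$$

As in C05, the forcing is independent of $\mathbf u$ and white in time, with covariance $\chi(\mathbf r)=\chi_0\exp(-r^2/2L_f^2)$. The correlation function is

$$C_2(\mathbf r)=\int_0^\infty c_t(\mathbf r)\,dt,\qquad c_t(\mathbf r)=\langle\chi(\check{\mathbf R}(t))\rangle,\tag{3.2}$$

where $\check{\mathbf R}$ is the separation followed backward in time from $\mathbf r$. The function $c_t$ is the covariance of the scalar injected a time $t$ earlier, so each $t$ contributes non-negatively to the spectrum. We define $E_x$ by $C_2(x\hat{\mathbf x})=\int_0^\infty E_x(k)\cos kx\,dk$, and $E_y$ likewise.

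**Corollary.** *Fix $a>0$ and $0<\eta<4/9$, and put $T=L_f^{4/9-\eta}$. If $L_f$ exceeds a constant depending only on $a$ and $\eta$, every admissible flow satisfies*

$$\int_{a/L_f}^{2a/L_f}E_x\,dk\ge c_a\chi_0T,\qquad\int_{aT/L_f}^{2aT/L_f}E_y\,dk\ge c_a\chi_0T,\tag{3.3}$$

*with $c_a>0$. Hence a bound $E_x\le C\chi_0k^{-\mu}$ on $a/L_f\le k\le1$, with $C$ independent of $L_f$, requires $\mu\ge13/9$. The same bound on $E_y$ requires $\mu\ge9/5$.*

*Proof.* Let $t=\nu T$ with $\tfrac12\le\nu\le1$, and fix $s$. Apply (3.1) with $L=(1+|s|)L_f$. As $L_f\to\infty$, uniformly in $\nu$ and in the flow,

$$c_t(sL_f\hat{\mathbf x})/\chi_0\to e^{-s^2/2},\qquad c_t(sL_fT^{-1}\hat{\mathbf y})/\chi_0\to e^{-\nu^2s^2/2}.$$

By Lévy's continuity theorem, the rescaled one-dimensional spectra of $c_t$ converge weakly to Gaussians. Each octave in (3.3) therefore receives at least a fixed fraction of $\chi_0$ from every $t\in[T/2,T]$. This proves (3.3).

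The assumed power bounds then give $\mu-1\ge\frac49-\eta$ for $E_x$, and $(\frac59+\eta)(\mu-1)\ge\frac49-\eta$ for $E_y$. Let $\eta\to0$. ∎

In particular, a $k^{-4/3}$ law would need an amplitude that diverges at least as fast as $L_f^{1/9-\eta}$.

We turn to the proof of Theorem 1. Call a scalar field $w$ a *unit field of scale $\ell\ge1$* if:

- the pair $(\mathbf u,w)$ jointly satisfies (H2);
- at each time, $w$ has a spectral density that is at most $\ell^d$ and vanishes for $|\mathbf k|>1/\ell$.

For a trajectory $\mathbf X$ and a time interval $I$, set

$$\|w\|_I=\max_{s,t\in I}\Big|\int_s^tw(\mathbf X(t'),t')\,dt'\Big|.$$

For $0\le\gamma\le4/9$, let $\mathcal A(\gamma)$ be the following statement about fluid particles ($\kappa=0$). For every $\eta>0$, all admissible flows, all unit fields and all intervals of length $\tau\ge1$,

$$\langle\|w\|_I\rangle\le C_\eta\,\ell^\eta\big(\tau^{1/2}+\tau\ell^{-\gamma/2}\big).\tag{3.4}$$

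Particles in a homogeneous incompressible flow sample the Eulerian statistics (see (A1)), so $\mathcal A(0)$ is true.

Each $\mathcal A(\gamma)$ extends to diffusing tracers. Indeed, let $d\mathbf B=B_y\hat{\mathbf x}\,dt+\sqrt{2\kappa}\,d\mathbf W$. For a fixed noise, $\mathbf X-\mathbf B$ is a fluid particle of the admissible flow $\mathbf u(\mathbf r+\mathbf B(t),t)$, and $w(\mathbf r+\mathbf B(t),t)$ is a unit field.

The first lemma passes from single particles to pairs.

**Lemma 1.** *Assume $\mathcal A(\gamma)$. Given $L\ge1$ and an interval $I$ of length $\tau\ge1$, one can attach to each tracer a number $Z\ge0$ such that*

$$\langle Z\rangle\le C_\eta L^{1/3+\eta}\big(\tau^{1/2}+\tau L^{-\gamma/2}\big),\tag{3.5}$$

*and such that the following holds with $\bar Z=Z_1+Z_2$. Suppose that $\tau\bar Z\le L$, and that $|\mathbf R|\le L$ and $\tau|R_y|\le L$ at some time $t_*\in I$. Then, throughout $I$,*

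$$|\mathbf R_\perp-\mathbf R^0_\perp|\le\bar Z,\qquad|R_x-R^0_x|\le2\tau\bar Z,\tag{3.6}$$

*where $\mathbf R^0(t)=\mathbf R(t_*)+(t-t_*)R_y(t_*)\hat{\mathbf x}$ is the motion under the shear alone.*

*Proof.* Use a smooth spectral cutoff to write $\mathbf u=\mathbf u^>+\mathbf u^<$. The large-scale part $\mathbf u^>$ has $|\mathbf k|\le1/L$, and $\mathbf u^<$ has $|\mathbf k|\ge1/2L$. With $\mathbf n$ a multi-index of length $n$, define along each trajectory

$$Z=\sqrt{2\kappa}\max_{s,t\in I}|\mathbf W(t)-\mathbf W(s)|+\|\mathbf u^<\|_I+\sum_{n\ge1}\frac{(12L)^n}{\mathbf n!}\Big(\|\partial^{\mathbf n}\mathbf u^>\|_I+\frac1\tau\int_I|\partial^{\mathbf n}\mathbf u^>|\,dt\Big).$$

To estimate $\langle Z\rangle$, split $\mathbf u$ into smooth dyadic bands $1/4\ell\le|\mathbf k|\le1/\ell$ with $\ell\ge1$, and a small-scale remainder of bounded variance. By (H3), each component of the $\mathbf n$-th derivative of a band is $C\ell^{1/3-n}$ times a unit field. Apply (3.4) to each band.

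- For $\mathbf u^<$, the sum over $\ell<L$ is dominated by $\ell\sim L$, because $1/3-\gamma/2\ge1/9$. The remainder adds at most $C\tau$.
- For $\partial^{\mathbf n}\mathbf u^>$, the sum over $\ell\ge L$ is also dominated by $\ell\sim L$, because $n\ge1$. It carries a factor $L^{-n}$, so the series in $\mathbf n$ converges.
- The time averages contribute at most $CL^{1/3}$, and the noise at most $C\tau^{1/2}$.

This proves (3.5).

Now write $\mathbf R=\bar{\mathbf R}+\mathbf N$, with $\bar{\mathbf R}(t)=\mathbf R(t_*)+\hat{\mathbf x}\int_{t_*}^tR_y\,dt'$. Thus $\mathbf N$ is the time integral of $\mathbf u(\mathbf X_2)-\mathbf u(\mathbf X_1)$, plus the noise. As long as $|\mathbf N|\le2L/\tau$, we have

$$|R_y|\le3L/\tau,\qquad|\bar{\mathbf R}|\le4L,\qquad|\mathbf R|\le6L.$$

The band-limited field $\mathbf u^>$ is entire, so

$$\mathbf u^>(\mathbf X_2)-\mathbf u^>(\mathbf X_1)=\sum_{n\ge1}\frac{\mathbf R^{\mathbf n}}{\mathbf n!}\,\partial^{\mathbf n}\mathbf u^>(\mathbf X_1).$$

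The maximum of $|\bar{\mathbf R}^{\mathbf n}|$ plus its total variation is at most $(1+n)(4L)^n$. Integration by parts then gives

$$\Big|\int_{t_*}^t\bar{\mathbf R}^{\mathbf n}\,\partial^{\mathbf n}\mathbf u^>dt'\Big|\le(12L)^n\|\partial^{\mathbf n}\mathbf u^>\|_I.$$

Also $|\mathbf R^{\mathbf n}-\bar{\mathbf R}^{\mathbf n}|\le n(6L)^{n-1}\,2L/\tau\le(12L)^n/\tau$. Adding the contributions of $\mathbf u^<$ and of the noise for both particles yields $|\mathbf N|\le\bar Z\le L/\tau$.

By continuity, $|\mathbf N|$ never reaches $2L/\tau$, so $|\mathbf N|\le\bar Z$ on all of $I$. Finally, $\mathbf R-\mathbf R^0=\mathbf N+\hat{\mathbf x}\int_{t_*}^tN_y\,dt'$, which gives (3.6). ∎

The second lemma returns from pairs to single particles, with a gain. If nearby particles slide past each other as they would under the shear alone, few of them can stay in phase with one large eddy.

**Lemma 2.** *$\mathcal A(\gamma)$ implies $\mathcal A(\tfrac13+\tfrac\gamma4)$.*

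The proof is in Appendix A.

*Proof of Theorem 1.* Starting from $\mathcal A(0)$, Lemma 2 gives $\mathcal A(\gamma_j)$ for

$$\gamma_j=\tfrac49(1-4^{-j})=0,\ \tfrac13,\ \tfrac5{12},\ \tfrac7{16},\dots$$

Since $\eta$ is arbitrary in (3.4), $\mathcal A(4/9)$ follows. For $T\le L^{4/9}$ and $I=[0,T]$, (3.5) then reads $\langle Z\rangle\le C_\eta L^{1/3+\eta}T^{1/2}$. By (3.6), the event in (3.1) cannot occur when $T\bar Z\le\lambda L/3$. Markov's inequality completes the proof. ∎

The time scale $L^{1/3}$ of C05 is thus the first step of an iteration whose fixed point is $L^{4/9}$.

## 4. A solvable flow

We now show that these exponents are attained. The flow is a renewing wave of the kind used by Gilbert & Bayly (1992), with wavevectors tilted by the shear as in Kolekar, Subramanian & Sridhar (2012).

Take $d=3$, and fix $0<\kappa\le1$ and a viscous cutoff $k_d$. Let $\Phi(\mathbf k)=|\mathbf k|^{-11/3}$ for $|\mathbf k|\le k_d$, and $\Phi=0$ otherwise. There is no outer scale.

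For each interval $n\le t<n+1$, draw independently two uniform angles $\phi,\psi$ and a wavevector $\mathbf p$ with density $\rho(\mathbf p)\propto|\mathbf p|^{-8/3}$ on $|\mathbf p|\le2k_d$. With $s=t-n-\frac12$, set

$$\mathbf u=\mathbf a(s)\sin(\mathbf p(s)\cdot\mathbf r+\phi),\qquad\mathbf p(s)=\mathbf p-sp_x\hat{\mathbf y},$$

$$\mathbf a(s)=\Big[\frac{2\Phi(\mathbf p(s))}{\rho(\mathbf p)}\Big]^{1/2}\big(\mathbf e_1\cos\psi+\mathbf e_2(s)\sin\psi\big).\tag{4.1}$$

Here $\mathbf e_1$ is the unit vector along $\hat{\mathbf y}\times\mathbf p$, and $\mathbf e_2(s)=\mathbf p(s)\times\mathbf e_1/|\mathbf p(s)|$.

Condition (H1) is clear, and the translations in (H2) only shift $\phi$. The map $\mathbf p\mapsto\mathbf p(s)$ preserves volume and changes lengths by less than a factor of two. The spectral tensor at every instant is therefore $\frac12\Phi(\mathbf k)(\delta_{ij}-k_ik_j/k^2)$. So the flow is admissible, with an exactly isotropic Kolmogorov spectrum.

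Define the constants

$$D=\frac12\int(p_x^2+p_z^2)\Big(\int_{-1/2}^{1/2}|\mathbf p(s)|^{-17/6}ds\Big)^2(1-\cos p_x)\,d\mathbf p,\qquad b=\frac{(3/5)^{2/5}}{\Gamma(2/5)\cos(\pi/5)},$$

where the $\mathbf p$ integral runs over all of $\mathbb R^3$. With $\zeta=\frac35x|x|^{2/3}$, let

$$S_*(x,y)=b\int_0^\infty\!\!\int_0^\infty q^{-3/5}e^{-Dq^2s^3/3}\,[1-\cos q(\zeta-ys)]\,dq\,ds.\tag{4.2}$$

Finally, let $S(\mathbf r)=C_2(\mathbf 0)-C_2(\mathbf r)$, evaluated at a renewal time.

**Theorem 2.** *For the flow (4.1) the following statements hold.*

*(i) For all $\mathbf r$ and $L_f$, with $C$ depending only on $\kappa$ and $k_d$,*
$$S(\mathbf r)\le C\chi_0\big(1+|x|^{4/9}+|\mathbf r_\perp|^{4/5}\big).$$

*(ii) If $\ell\to\infty$ and $\ell/L_f\to0$, then, locally uniformly,*
$$\frac{S(\ell x,\ell^{5/9}\mathbf r_\perp)}{\chi_0\ell^{4/9}}\to S_*(x,y).$$

*(iii) The spectra are*
$$E_x\simeq A_x\chi_0k^{-13/9}\quad(L_f^{-1}\ll k\ll1),\qquad E_y\simeq A_y\chi_0k^{-9/5}\quad(L_f^{-5/9}\ll k\ll1),$$
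*in the sense that the ratio of the integrals of the two sides over $[k,2k]$ tends to one. With $I(m)=\pi/[2\Gamma(1+m)\sin(\pi m/2)]$, the amplitudes are*

$$A_x=b\,\Gamma(\tfrac43)\big(\tfrac35\big)^{4/15}\frac{I(4/15)}{I(4/9)}\Big(\frac3D\Big)^{1/3},\qquad A_y=b\,\Gamma(\tfrac35)\Big(\frac3D\Big)^{3/5}.\tag{4.3}$$

*Proof.* **Step 1: the steady equation.** The argument of Nash (1958), in which a divergence-free drift drops out, bounds the one-particle transition density by $C(\kappa t)^{-3/2}$. Hence (3.2) converges and $S$ is bounded for each $L_f$. Independence of successive intervals gives

$$\langle S(\check{\mathbf R}(1))\rangle-S(\mathbf r)=\int_0^1c_t(\mathbf r)\,dt\in[0,\chi_0].\tag{4.4}$$

At $\mathbf r=\mathbf 0$, (4.4) says that the integral of $1-\langle\cos\mathbf k\cdot\check{\mathbf R}(1)\rangle$ against the scalar spectrum is at most $\chi_0$. Since $\kappa>0$, the vector $\check{\mathbf R}(1)$ has a density. This weight is therefore at least $c\min(1,k^2)$, and

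$$S(\mathbf r)\le C\chi_0(1+r^2)\quad\text{uniformly in }L_f.\tag{4.5}$$

**Step 2: large-scale limits.** Consider a sequence with $\ell\to\infty$, along which $L_f$ and a normalizing factor $\Theta$ may vary. Suppose that

$$H_\ell(\mathbf r):=\frac{S(\ell x,\ell^{5/9}\mathbf r_\perp)}{\Theta\chi_0\ell^{4/9}}\le C\big(\ell^{-4/9}+|x|^{4/9}+|\mathbf r_\perp|^{4/5}\big).\tag{4.6}$$

Because $2S$ is a mean-square increment, $|H_\ell^{1/2}(\mathbf r)-H_\ell^{1/2}(\mathbf r')|\le H_\ell^{1/2}(\mathbf r-\mathbf r')$. By (4.6), a subsequence converges locally uniformly to a continuous function $H$ with $H(\mathbf 0)=0$.

By incompressibility and (H2), the backward and forward transition operators of the separation are adjoint. We may thus integrate (4.4) against a test function and move the operator onto it. The expansion (B2) of Appendix B gives, in the sense of distributions,

$$\big(-y\,\partial_x+|x|^{2/3}D_{ij}\partial_i\partial_j\big)H=h.\tag{4.7}$$

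Here $i,j\in\{y,z\}$, the matrix $D_{ij}$ is positive definite, and $D_{yy}=D$. If $\Theta\to\infty$, then $h=0$. If $\Theta=1$ and $\ell/L_f\to0$, then $h=1$, because (3.1) with $T=1$ shows that $c_t\to\chi_0$ in (4.4).

**Step 3: uniqueness.** We use $\zeta$ in place of $x$, a substitution employed by Gomez et al. (2017) for a related stochastic equation. Since $d\zeta=|x|^{2/3}dx$, equation (4.7) becomes

$$\mathcal KH=h|x|^{-2/3},\qquad\mathcal K=-y\,\partial_\zeta+D_{ij}\partial_i\partial_j.$$

This holds across $x=0$ as well. A smooth function of $\zeta$ is $C^1$ in $x$, and so is a legitimate test function for (4.7).

Suppose that $\mathcal KH=0$ and $|H|\le C(1+|\zeta|^{4/15}+|\mathbf r_\perp|^{4/5})$, which is the growth allowed by (4.6). The operator $\mathcal K$ is hypoelliptic (Hörmander 1967). Solutions are therefore smooth, and their gradient on the unit ball is bounded by a constant times their maximum on the ball of radius two. Apply this to the solution $H(\lambda^3\zeta,\lambda\mathbf r_\perp)$. At any fixed point and for large $\lambda$,

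$$\lambda^3|\partial_\zeta H|+\lambda|\nabla_\perp H|\le C\lambda^{4/5}.$$

Hence $H$ is constant.

**Step 4: the uniform bound.** We argue by rescaling, in the manner of Simon (1997). Put

$$\|\mathbf r\|=1+|x|^{4/9}+|\mathbf r_\perp|^{4/5},\qquad\Theta=\sup_{\mathbf r}\frac{S(\mathbf r)}{\chi_0\|\mathbf r\|}<\infty.$$

Suppose that $\Theta\to\infty$ along some sequence of forcing scales. Choose $\mathbf r_0$ at which the ratio exceeds $\Theta/2$. By (4.5), $|\mathbf r_0|\to\infty$.

Set $\ell=\|\mathbf r_0\|^{9/4}$. Then (4.6) holds with $C=1$, and $H_\ell\ge\frac12$ at a point of a fixed bounded set. The limit $H$ solves (4.7) with $h=0$, vanishes at the origin, and is not identically zero. This contradicts Step 3 and proves (i).

**Step 5: the solution.** Let $I(m)$ be as above, so that $I(m)=\int_0^\infty q^{-1-m}(1-\cos q)\,dq$. For $y=0$, integrate (4.2) first over $s$. For $x=0$, substitute $k=qs$ and then integrate over $s$. The results are

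$$S_*(x,0)=A_xI(\tfrac49)|x|^{4/9},\qquad S_*(0,y)=A_yI(\tfrac45)|y|^{4/5}.\tag{4.8}$$

Since $1-\cos(\alpha+\beta)\le2(1-\cos\alpha)+2(1-\cos\beta)$, the function $S_*$ is continuous and has the growth in (4.6).

The function $G=e^{-Dq^2s^3/3}\cos q(\zeta-ys)$ satisfies $\mathcal KG=\partial_sG$. Therefore

$$\mathcal KS_*=b\int_0^\infty q^{-3/5}\cos q\zeta\,dq=|x|^{-2/3}.$$

By (i), Step 2 applies with $\Theta=1$. By Step 3, every subsequential limit equals $S_*$, which proves (ii).

Finally, $S(x\hat{\mathbf x})=\int_0^\infty(1-\cos kx)E_x\,dk$, and likewise for $y$. Convergence of such integrals to a continuous function implies convergence of the rescaled spectra away from $k=0$. This is the continuity theorem for Lévy–Khintchine exponents. Together with (4.8), it gives (iii). ∎

The amplitudes (4.3) are independent of $\kappa$ and $k_d$, and restoring units gives (1.3).

Part (i) also shows that the time scale $L^{4/9}$ in Theorem 1 is optimal. If pairs followed the mean shear up to a larger power of $L$, the proof of the Corollary would give more variance than (i) allows.

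## 5. Conclusions

A mean shear stretches particle pairs, but it also prevents most of them from staying in phase with large eddies. The second effect is absent from the estimate (1.2), and it changes the exponents. For a homogeneous flow with Kolmogorov scaling, no choice of time correlations produces $t^3$ growth of typical separations. Nor can it produce a $k^{-4/3}$ spectrum with an amplitude independent of the forcing scale. The shallowest slopes of that kind are $13/9$ along the stream and $9/5$ across it, and the flow of §4 attains both.

The streamwise slope $13/9\approx1.44$ is still below $5/3$. The explanation proposed by C05 for shallow spectra in streamwise records therefore survives qualitatively, although values near $1.3$ cannot be attributed to this asymptotic regime. The cross-stream spectrum is instead *steeper* than the Obukhov–Corrsin law. Comparing the two directions in one experiment would give a clear test.

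The results have two limits. First, the Corollary constrains a power law through its amplitude at the large-scale end, and it does not fix the local slope of every admissible flow. Second, the theory is kinematic. In Navier–Stokes shear turbulence the velocity itself becomes anisotropic above $r_c$, and the bounds apply only insofar as (H3) remains true. Flows dominated by streamwise streaks, and higher-order scalar statistics, remain open problems.

## Appendix A. Proof of Lemma 2

Here $\kappa=0$, and $\lesssim$ hides constants that depend only on $d$ and $\eta$.

**Averages over particles.** Let $G$ be a quantity attached to each particle by a rule that commutes with the translations in (H2). Let $G^E(\mathbf r,t)$ be its value for the particle located at $\mathbf r$ at time $t$. Then (Lumley 1962)

$$\langle G^E(\mathbf 0,t)\rangle=\langle G\rangle.\tag{A1}$$

Indeed, take a weight $m$ with $\int m=1$. By incompressibility, $\int m\langle G^E\rangle\,d\mathbf r=\int\langle m(\mathbf X(t;\mathbf a))G(\mathbf a)\rangle\,d\mathbf a$, where $\mathbf a$ is the initial position. By (H2), the last integrand is $\langle m(\mathbf X(t;\mathbf 0)+\mathbf a+ta_y\hat{\mathbf x})G(\mathbf 0)\rangle$, whose integral is $\langle G\rangle$.

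For a quantity $P$ attached to a pair, put $[P]=\int\langle P(\mathbf 0,\mathbf a)\rangle\,d\mathbf a$. By (H2), this is unchanged when the particles are exchanged. If $G_i$ and the time $t_i$ depend only on particle $i$, integration over the other particle gives

$$[\,G_i\,F(\mathbf R(t_i))\,]=\langle G\rangle\int F\,d\mathbf r,\qquad i=1,2.\tag{A2}$$

**Reduction to pairs.** Put $\gamma'=\frac13+\frac\gamma4\le\frac49$. It suffices to prove

$$M:=\Big\langle\max_{s\le T}\Big|\int_0^sw(\mathbf X(t),t)\,dt\Big|\Big\rangle\lesssim\ell^\eta T^{1/2}\qquad(1\le T\le\ell^{\gamma'}).\tag{A3}$$

A longer interval, of length $\tau$, is covered by at most $2\tau\ell^{-\gamma'}$ intervals of length $\ell^{\gamma'}$. This produces the second term of (3.4).

For each particle, let $s$ be the first time at which the maximum is reached. Let $g(t)$ be the sign of $\int_0^sw$ for $t<s$, and zero afterwards. Then $|g|\le1$, and by (A1), $M=\int_0^T\langle g^Ew\rangle\,dt$.

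Let $\Phi_w$ and $\Phi_g$ be the spectral measures of $w$ and $g^E$ at time $t$. Split $|\mathbf k|\le1/\ell$ into the slabs

$$B_L=\{1/2L<|k_x|\le1/L\},\qquad L=\ell,\,2\ell,\,4\ell,\ldots\le T\ell,$$

and a remainder in which $|k_x|\le1/T\ell$. For a unit field, $\Phi_w(B_L)\lesssim\ell/L$, and the remainder has variance $\lesssim1/T$. The Cauchy–Schwarz inequality, applied in $\mathbf k$ and then in $t$, gives

$$M\lesssim T^{1/2}+T^{1/2}\sum_L\Big(\frac\ell L\int_0^T\Phi_g(B_L)\,dt\Big)^{1/2}.\tag{A4}$$

Fix a smooth, even, non-negative function $\varphi$ of unit integral, supported in $|\mathbf r|\le\frac14$. Let $\Psi=\varphi*\varphi$, and set

$$K(\mathbf r)=-\frac{(\partial_x^2\Psi)(x/L,\mathbf r_\perp/\ell)}{L\ell^{d-1}}.$$

Its Fourier transform $(Lk_x)^2\hat\varphi(Lk_x,\ell\mathbf k_\perp)^2$ is non-negative, and is at least $1/8$ on $B_L$. By (A1),

$$\int_0^T\Phi_g(B_L)\,dt\le8\int_0^T[\,g_1g_2K(\mathbf R(t))\,]\,dt\le8J,\qquad J=\Big[\,\Big|\int_0^{s_1\wedge s_2}K(\mathbf R(t))\,dt\Big|\,\Big].$$

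We shall prove that

$$J\lesssim\ell^{3\eta}L/\ell.\tag{A5}$$

The sum in (A4) has at most $1+\log_2T$ terms and $\eta$ is arbitrary, so (A5) implies (A3).

**Splitting by cross-stream separation.** A smooth dyadic partition in $y$ gives $K=K_0+\sum_hK_h$. Here $K_0$ is supported in $|y|\le L/T$, and $K_h$ in $h/4\le|y|\le h$, for $h=\ell,\ell/2,\ldots\ge L/T$. By (A2), the contribution of $K_0$ to $J$ is at most $T\int|K_0|\lesssim L/\ell$.

Fix $h$, and set $\tau=L/h\in[1,T]$. Since $K$ is an $x$-derivative, we can write

$$K_h=y\,\partial_xF_h,$$

with $F_h$ supported in $|x|\le L/2$, $h/4\le|y|\le h$, $|\mathbf r_\perp|\le\ell/2$. With $F_*=1/(h\ell^{d-1})$,

$$|F_h|\lesssim F_*,\qquad|K_h|\lesssim F_*/\tau.$$

An $x$-derivative of either function costs a factor $1/L$, and a transverse derivative costs at most $1/h$. The supports have volume $\lesssim V=Lh\ell^{d-2}$, and $F_*V=L/\ell$.

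On each window $I_n=[n\tau,(n+1)\tau]$, define the defect

$$\delta_n=\int_{I_n}K_h(\mathbf R)\,dt-F_h(\mathbf R((n+1)\tau))+F_h(\mathbf R(n\tau)).$$

It vanishes for a pair moving under the shear alone. Let $\bar s$ be the largest multiple of $\tau$ not exceeding $s_1\wedge s_2$. Telescoping gives

$$\Big|\int_0^{s_1\wedge s_2}K_h\,dt\Big|\le|F_h(\mathbf R(0))|+|F_h(\mathbf R(\bar s))|+\int_{\bar s}^{\bar s+\tau}|K_h|\,dt+\sum_{(n+1)\tau\le T}|\delta_n|.\tag{A6}$$

The time $\bar s$ is one of two times, each determined by a single particle. Bounding by the sum over both choices and using (A2), the first three terms have pair average $\lesssim F_*V=L/\ell$.

**The defects.** Apply Lemma 1 to $I_n$ at the scale $L$. Its condition $\tau\bar Z\le L$ reads $\bar Z\le h$.

*Pairs with $\bar Z>h$.* Use $1\le\bar Z/h$, and bound $|\delta_n|$ by the moduli of its three terms. By (A2), these pairs contribute $\lesssim F_*V\langle Z\rangle/h$ to $[\,|\delta_n|\,]$.

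*Pairs with $\bar Z\le h$.* The defect is zero unless $\mathbf R$ meets the support of $F_h$ or $K_h$ at some time $t_*\in I_n$. At that time the hypotheses of Lemma 1 hold. Compare $\mathbf R$ with $\mathbf R^0$, whose defect is zero. By (3.6) and the derivative bounds,

$$|\delta_n|\lesssim F_*\Big(\frac{\tau\bar Z}L+\frac{\bar Z}h\Big)\lesssim F_*\frac{\bar Z}h.$$

Moreover, (3.6) places $\mathbf R(n\tau)$ in the box $|x|\le4L$, $|y|\le2h$, $|\mathbf r_\perp|\le2\ell$, whose volume is $\lesssim V$. By (A2), these pairs also contribute $\lesssim F_*V\langle Z\rangle/h$.

There are at most $T/\tau=Th/L$ windows. The pair average of (A6) is therefore

$$\lesssim\frac L\ell\Big(1+\frac{T\langle Z\rangle}L\Big).$$

Using (3.5), $\ell\le L\le\ell^2$ and $\tau\le T\le\ell^{\gamma'}$, we obtain

$$\frac{T\langle Z\rangle}L\lesssim\ell^{2\eta}\big(T^{3/2}\ell^{-2/3}+T^2\ell^{-2/3-\gamma/2}\big)\le2\ell^{2\eta}.$$

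The last inequality holds because $\gamma'\le4/9$ and $2\gamma'=\frac23+\frac\gamma2$. Summing over the at most $1+\log_2T$ values of $h$ proves (A5). ∎

## Appendix B. One step of the renewing flow

Constants here may depend on $\kappa$ and $k_d$. Along a tracer of the flow (4.1), the phase $\mathbf p(s)\cdot\mathbf X+\phi$ changes only through the noise, by $\sqrt{2\kappa}\,\mathbf p(s)\cdot d\mathbf W$. Over one interval, a pair starting from $\mathbf r$ therefore moves to

$$\mathbf R(1)=\mathbf r+r_y\hat{\mathbf x}+\boldsymbol\Delta_0+\boldsymbol\Delta_1,$$

where

$$\boldsymbol\Delta_0=\mathbf b\,[\sin(\phi'+\mathbf p(-\tfrac12)\cdot\mathbf r)-\sin\phi'],\qquad\mathbf b=\int_{-1/2}^{1/2}\big[\mathbf a(s)+(\tfrac12-s)a_y(s)\hat{\mathbf x}\big]ds.$$

The initial phase $\phi'$ is uniform, and $\boldsymbol\Delta_1$ collects the effects of the noise. Averaging over $\phi'$ shows that $\boldsymbol\Delta=\boldsymbol\Delta_0+\boldsymbol\Delta_1$ has zero mean.

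Since $|\mathbf a|\le C|\mathbf p|^{-1/2}$ and $|\mathbf p|\le2k_d$,

$$|\boldsymbol\Delta_0|\le C|\mathbf p|^{-1/2}\min(1,|\mathbf p||\mathbf r|)\le C|\mathbf r|^{1/2},\qquad|\boldsymbol\Delta_1|\le\Xi.\tag{B1}$$

Here $\Xi$ is a constant times the largest Brownian displacement in the interval, so it has Gaussian tails. Furthermore,

$$\langle\Delta_{0i}\Delta_{0j}\rangle=\int Q_{ij}(\mathbf p)\,[1-\cos\mathbf p(-\tfrac12)\cdot\mathbf r]\,d\mathbf p,\qquad Q_{ij}=\rho\,\langle b_ib_j\rangle_\psi.$$

The tensor $Q$ is bounded by $C|\mathbf p|^{-11/3}$. For $|\mathbf p|\le k_d/2$ it coincides with a homogeneous function $Q^0$ of degree $-11/3$.

Take the separation $(\ell x,\ell^{5/9}\mathbf r_\perp)$ and rescale $\mathbf p$ by $\ell$. Dominated convergence gives, locally uniformly,

$$\ell^{-2/3}\langle\Delta_i\Delta_j\rangle\to2D_{ij}|x|^{2/3},\qquad D_{ij}=\frac12\int Q^0_{ij}(\mathbf p)(1-\cos p_x)\,d\mathbf p.$$

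We have $e_{1y}=0$ and $e_{2y}=(p_x^2+p_z^2)^{1/2}/|\mathbf p(s)|$, so $D_{yy}=D$. For $p_x\ne0$, the two polarizations give linearly independent values of $\mathbf b_\perp$. The $(y,z)$ block of $D_{ij}$ is therefore positive definite.

In rescaled variables, one step changes $x$ by $\ell^{-4/9}y+\ell^{-1}\Delta_x$, and $\mathbf r_\perp$ by $\ell^{-5/9}\boldsymbol\Delta_\perp$. Let $\mathcal P_\ell$ be the corresponding forward transition operator, and let $\varphi$ be smooth with compact support. We expand $\mathcal P_\ell\varphi$ by Taylor's formula on a bounded set.

Second-order terms involving the $x$-step are $O(\ell^{-8/9})$. By (B1), $\langle|\boldsymbol\Delta|^3\rangle=O(\ell^{1/2+2/3})$, so the remainder is $O(\ell^{-1/2})$. Both are small compared with $\ell^{-4/9}$, and

$$\ell^{4/9}(\mathcal P_\ell\varphi-\varphi)\to y\,\partial_x\varphi+|x|^{2/3}D_{ij}\partial_i\partial_j\varphi,\qquad i,j\in\{y,z\},\tag{B2}$$

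uniformly on bounded sets.

From a rescaled point $\mathbf r$ outside a large fixed ball, (B1) shows that the support of $\varphi$ can be reached only if $\Xi\ge\ell^{5/9}|\mathbf r|/2$. This has probability at most $C\exp(-c\ell^{10/9}r^2)$. Hence (B2) also holds in $L^1$ with the weight $1+|\mathbf r|$, and it may be integrated against the functions in (4.6).
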